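\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{\mathord{\restriction}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\Fraisse}{Fra\"{\i}ss\'e}
\newcommand{\Hubicka}{Hubi\v{c}ka}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Sh}{Sh}

\title{Big Ramsey structures need not be recurrent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

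\begin{abstract}
Dobrinen and Zucker asked whether every \Fraisse\ structure with a big Ramsey
structure has a recurrent one, that is, one which embeds into its own
restriction to every subcopy. We show that the answer is no, even for
$\om$-categorical structures. A second counterexample has free amalgamation and
only unary and binary relations. The obstruction is the order in which
infinitely many splitting levels appear below a single vertex.
\end{abstract}

\maketitle

\section{Overview}\label{sec.overview}

A big Ramsey structure is an expansion which records the exact big Ramsey
degrees of all finite substructures at once. For the rationals, the Rado graph
and the Henson graphs, it can be chosen to reappear in its entirety inside every
subcopy. Dobrinen and Zucker \cite{DZ} asked whether such a \emph{recurrent}
choice is always possible. This paper gives a negative answer. In Section
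\ref{sec.upper} we define two \Fraisse\ structures and show that each has a big
Ramsey structure. In Section \ref{sec.failure} we show that neither has a
recurrent one. The argument has parallels with the persistence method used by Dobrinen
\cite{Dob2} for the triangle-free Henson graph.

\section{Introduction}\label{sec.intro}

Let $\bK$ be a \Fraisse\ structure in a relational language. We write
$\Emb(\bA,\bK)$ for the set of embeddings of $\bA$ into $\bK$, and $\Emb(\bK)$
for $\Emb(\bK,\bK)$. A \emph{copy} is the range of a member of $\Emb(\bK)$. For a
finite substructure $\bA$, the \emph{big Ramsey degree} $T(\bA,\bK)$ is the least
$d$ such that every finite coloring of $\Emb(\bA,\bK)$ takes at most $d$ values
on the embeddings into some copy; see \cite{KPT}.

Three properties of increasing strength should be kept apart. The first is that
all of these degrees are finite. The second, introduced by Zucker \cite{Z19}, is
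that one expansion $\bK^*$, a \emph{big Ramsey structure}, witnesses all of their
exact values. This requires each finite substructure of $\bK^*$ to appear in
every copy of $\bK$. The third is that $\bK^*$ can be chosen \emph{recurrent}:
the infinite structure $\bK^*$ itself appears in every copy of $\bK$. Recurrent
big Ramsey structures satisfy the infinite Ramsey theorem, are essentially unique
when the languages are finite, and are the starting point of the
infinite-dimensional Ramsey theory in \cite{DZ}. The introduction of \cite{DZ}
asks whether the first property implies the second, and whether the second
implies the third. We answer the latter question.

Our examples are as follows. In $\bK_1$, one side $W$ is divided into infinitely
many blocks. Each block carries a generic hypergraph with edges of all sizes
$k\ge2$, and the vertices of the other side $V$ are joined generically to these
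edges. The structure $\bK_2$ is the generic bipartite graph with sides $V$ and
$W$, where $W$ is partitioned by countably many unary predicates.
\vskip.1in

\noindent{\bf Theorem \ref{thm.exists}.}
Each of $\bK_1$ and $\bK_2$ admits a big Ramsey structure.
\vskip.1in

\noindent{\bf Theorem \ref{thm.main}.}
Neither $\bK_1$ nor $\bK_2$ admits a recurrent big Ramsey structure.
\vskip.1in

The structure $\bK_1$ is $\om$-categorical, and $\bK_2$ has free amalgamation in
a binary language. Both languages are infinite, and we do not decide whether
there is an example in a finite language.

In \cite{Dob2}, copies of a finite graph in the triangle-free Henson graph are
classified by the relative order of certain levels of a coding tree: those at
which nodes split, code vertices, or first become linked by a common neighbor.
The lower bounds there come from a persistence argument, descended from
\cite{LSV}, which uses large sets of nodes to make these levels appear in a
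prescribed order inside a given subcopy. We use two analogous ideas, the order of
levels as an invariant and largeness as the means of prescribing it. In the
Henson graph only finitely many such levels lie below a given vertex. In our
structures there is for each $k\ge 2$ a kind of tuple, called a $k$-cell, and a
single vertex $v\in V$ separates $k$-cells for every $k$. So infinitely many
splitting levels lie below $v$. A recurrent big Ramsey structure has to order
these levels. Whatever order it uses, we build a copy in which that order is not
realized below any vertex.

The earlier results on recurrence are positive. Balko, Chodounsk\'y, Dobrinen,
\Hubicka, Kone\v{c}n\'y, Vena and Zucker \cite{Exact} obtained recurrent big
Ramsey structures for all finitely constrained free amalgamation classes in
finite binary languages. The example $\bK_2$ shows that the language must be
finite in that theorem. \Hubicka\ and Zucker \cite[Theorem 3.18]{HZ} showed that
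the usual proofs of upper bounds give recurrent big Ramsey structures whenever
the expansion involved is finitary. In infinite languages, Braunfeld,
Chodounsk\'y, de Rancourt, \Hubicka, Kawach and Kone\v{c}n\'y \cite{Inf}, building
on \cite{3unif}, proved finiteness of the degrees for unrestricted structures with
finitely many relations of each arity above one. Recently Hu \cite{Hu} extended
the argument of \cite{HZ} from finitary to precompact expansions. He obtained big
Ramsey structures in unbounded arity as limits of recurrent finite stages.
Theorem \ref{thm.main} shows that recurrence can be lost in such a limit, no
matter how the stages are chosen.

Section \ref{sec.upper} adapts the methods of \cite{3unif,Inf,HZ,Hu}. We give
full proofs there because we need a version over a finite set of parameters with
no increase in the number of colors (Lemma \ref{lem.pigeon}). The main new
argument is in Section \ref{sec.failure}.

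\section{Review}\label{sec.review}

This section fixes terminology and recalls Milliken's theorem. We identify
$m\in\om$ with $\{0,\dots,m-1\}$. Finite structures come with an enumeration of
their vertices, so their embeddings are tuples. All types are quantifier-free and
include equalities.

\subsection{Big Ramsey structures}

If $\bK^*$ is an expansion of $\bK$, the type of a tuple in $\bK^*$ is called its
\emph{$\bK^*$-type}. The word \emph{copy} always refers to copies of $\bK$.

\begin{defn}[\cite{Z19,DZ}]\label{defn.brs}
An expansion $\bK^*$ of $\bK$ is a \emph{big Ramsey structure} if for each finite
substructure $\bA$ of $\bK$, the members of $\Emb(\bA,\bK)$ have exactly
$T(\bA,\bK)<\infty$ many $\bK^*$-types, and each of these types occurs in every
copy. An expansion $\bK^*$ is \emph{recurrent} if every copy contains the range
of a member of $\Emb(\bK^*)$.
\end{defn}

The next lemma is the argument of \cite[Proposition 2.4]{DZ}.

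\begin{lem}\label{lem.factor}
Let $\bK^*$ be a recurrent big Ramsey structure for $\bK$, and for $i<n$ let
$\chi_i$ be a finite coloring of $\Emb(\bA_i,\bK)$. Then there is
$\eta\in\Emb(\bK^*)$ such that each $\chi_i(\eta\bar a)$ depends only on the
$\bK^*$-type of $\bar a$.
\end{lem}

\begin{proof}
Passing to smaller copies $n$ times, find a copy on which, for each $i$, the pair
consisting of the $\chi_i$-color and the $\bK^*$-type takes at most
$T(\bA_i,\bK)$ values. The second coordinate alone takes that many values, so it
determines the first. Let $\eta\in\Emb(\bK^*)$ map into this copy.
\end{proof}

\subsection{Strong subtrees}

Let $\bT$ be a rooted, finitely branching tree of height $\om$ without maximal
nodes. A \emph{strong subtree} with levels $\ell_0<\ell_1<\cdots$ is a rooted
subset $\bS$ whose $i$-th level $\bS(i)$ lies in level $\ell_i$ of $\bT$, and
which has the following property. Unless $\bS(i)$ is the last level, each
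immediate successor in $\bT$ of a node of $\bS(i)$ has exactly one extension in
$\bS(i+1)$.

\begin{thm}[Milliken \cite{Mil}]\label{thm.milliken}
For each $r\ge1$ and each finite coloring of the strong subtrees of $\bT$ of
height $r$, there is an infinite strong subtree all of whose strong subtrees of
height $r$ have the same color.
\end{thm}

\begin{observation}\label{obs.complete}
Let $\bS$ be an infinite strong subtree and $\Lambda$ a finite set of its levels.
If a nonempty set of nodes of $\bS$ has all its members and all their meets on
levels in $\Lambda$, then it is contained in a strong subtree of $\bS$ with level
set $\Lambda$.
\end{observation}

To see this, first add the predecessors of the given nodes on the levels in
$\Lambda$. There is then one node on the lowest level, and at most one node of
the next level above each immediate successor of a node. The missing nodes can be
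chosen arbitrarily in $\bS$, level by level.

\section{Upper bounds}\label{sec.upper}

Subsection \ref{subsec.structures} defines the two structures. Subsections
\ref{subsec.words} and \ref{subsec.shapes} prove a Ramsey theorem for
hypergraphs, and Subsection \ref{subsec.brs} transfers it to $\bK_1$ and $\bK_2$.
Section \ref{sec.failure} uses only Subsection \ref{subsec.structures} and Lemma
\ref{lem.pigeon} from this section.

\subsection{The two structures}\label{subsec.structures}

\begin{defn}[$\bK_1$]
Consider the finite structures whose vertex set is partitioned into $V$ and $W$,
with an equivalence relation on $W$, whose classes are called \emph{blocks}, and
with a family of sets called \emph{edges}. Each edge must be either
\begin{enumerate}
\item a subset of one block with at least two elements, or
\item a set $\{v\}\cup S$, where $v\in V$ and $S$ is an edge of the first kind.
\end{enumerate}
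The edges of size $k$ are given by a symmetric $k$-ary relation on distinct
vertices. Let $\bK_1$ be the \Fraisse\ limit of this class. For $k\ge2$, let
$\bC_k$ consist of $k$ vertices in one block, with the whole set as its only
edge.
\end{defn}

This class has strong amalgamation: take the union, generate the equivalence
relation, and add no edges. It has finitely many isomorphism types of each size,
so $\bK_1$ is $\om$-categorical.

\begin{defn}[$\bK_2$]
Let $\bK_2$ be the \Fraisse\ limit of the finite bipartite graphs with named
sides $V$ and $W$, in which each vertex of $W$ satisfies exactly one of the unary
predicates $W_k$, $k\ge2$. Here the \emph{blocks} are the singletons of $W$, and
$\bC_k$ is one vertex of $W_k$.
\end{defn}

From now on $\bK$ is either $\bK_1$ or $\bK_2$, and $V$ and $W$ are its sides. A
\emph{$k$-cell}, or cell of \emph{rank} $k$, is an embedding of $\bC_k$ into
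$\bK$. Each cell lies in a single block. A cell $p$ is \emph{adjacent} to $v\in V$
if $v$ and the vertices of $p$ together form an edge. The \emph{pattern} of $p$ on
a subset of $V$ is the function with value $1$ at the vertices adjacent to $p$
and $0$ at the others. A cell is \emph{fresh} for a set $F$ if its block does not
meet $F$.

We use the extension property of \Fraisse\ limits in the following form. If $Y$
is a copy and $F\sse Y$ is finite, then every countable extension of $F$ whose
finite substructures lie in the age of $\bK$ embeds into $Y$ over $F$. In
particular, a one-point extension of $F$ has infinitely many realizations in $Y$.
If it calls for a new block, these lie in infinitely many blocks.

\begin{observation}\label{obs.cells}
Let $F\sse\bK$ be finite, let $\pi:F\cap V\to2$, and let $k\ge2$.
\begin{enumerate}
\item Changing which cells are adjacent to which vertices of $V$ does not take a
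finite structure out of the age of $\bK$.
\item All $k$-cells which are fresh for $F$ and have pattern $\pi$ on $F\cap V$
have the same type over $F$.
\item Every copy containing $F$ contains a copy all of whose $k$-cells are fresh
for $F$ and have pattern $\pi$ on $F\cap V$.
\end{enumerate}
\end{observation}

Part (1) is immediate. Part (2) holds because edges of the first kind lie inside
blocks and a cell contains no smaller edge. For (3), take the disjoint union of
$F$ and $\bK$ with no block meeting both, adjust the adjacencies using (1), and
embed the result over $F$.

\subsection{A Ramsey theorem for words}\label{subsec.words}

We use a one-tree form of the valuation trees of \cite{3unif,Inf}. Fix a finite
alphabet $\Gamma$. A \emph{word of length} $m\le\om$ is a function from the
nonempty finite subsets of $m$ to $\Gamma$. The finite words, ordered by
extension, form a rooted finitely branching tree $\bT$. If $t$ has length $m+1$,
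let $\partial t$ be the word $G\mapsto t(G\cup\{m\})$ of length $m$. Then $t$ is
determined by the triple $\langle t\re m,\partial t,t(\{m\})\rangle$, and every
triple occurs. We identify $t$ with its triple.

Let $M$ be an infinite word. For finite $S\sse\om\setminus m$, possibly empty, let
$M_S^m$ be the word $G\mapsto M(G\cup S)$ of length $m$. The same notation is used
for finite words. For finite $D\sse\om$, let $M|D$ be the word of length $|D|$
obtained by restricting $M$ to the subsets of $D$ and renumbering. Call $D$
\emph{closed} if for all $m\notin D$ and all $S,S'\sse D\setminus(m+1)$,
\begin{equation}\label{eq.closed}
M_S^m=M_{S'}^m\quad\Longrightarrow\quad M_S^{m+1}=M_{S'}^{m+1}.
\end{equation}

\begin{lem}\label{lem.words}
Let $M$ be an infinite word and $h\ge1$. Let $\chi$ be a finite coloring of the
pairs $(s,D)$, where $D\sse\om$, $1\le|D|\le h$, and $s$ is a word of length
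$\max D+1$. Then there are an infinite word $M'$ and an increasing map
$\ell:\om\to\om$ such that
\begin{enumerate}
\item $M'(\ell[S])=M(S)$ for every nonempty finite $S$;
\item for closed $D$ with $1\le|D|\le h$, the color of
$\bigl(M'\re(\ell(\max D)+1),\,\ell[D]\bigr)$ depends only on $M|D$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a strong subtree $\bU$ of height $r\le\om$, define maps $f_\bU$ and $g_\bU$
recursively. The map $f_\bU$ sends the empty word to the root of $\bU$. For $t$ of
length $i+1\le r$, put
\[
g_\bU(t)=\langle f_\bU(t\re i),\,f_\bU(\partial t),\,t(\{i\})\rangle,
\]
and if $i+1<r$, let $f_\bU(t)$ be the unique node of $\bU(i+1)$ extending
$g_\bU(t)$. By induction $f_\bU$ is injective and preserves extension. Since
distinct immediate successors of $t$ are sent above distinct immediate successors
of $f_\bU(t)$, it also preserves meets.

For $r\le h$, color each strong subtree $\bU$ of height $r$, with level set
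$\Lambda$, by the function $t\mapsto\chi(g_\bU(t),\Lambda)$ on words of length $r$.
Applying Theorem \ref{thm.milliken} $h$ times gives an infinite strong subtree
$\bS$ on which all these colorings are constant. Let $\ell$ enumerate its levels,
write $f=f_\bS$ and $g=g_\bS$, and let $M'=\bigcup_m f(M\re m)$.

We show by induction on $|S|$ that $(M')^{\ell(m)}_{\ell[S]}=f(M^m_S)$ whenever
$S\sse\om\setminus m$. For $S=\emptyset$ this is the definition of $M'$. Let
$i=\min S$ and $S_0=S\setminus\{i\}$. By the induction hypothesis,
\begin{equation}\label{eq.triple}
(M')^{\ell(i)+1}_{\ell[S_0]}=g(M^{i+1}_{S_0})
=\langle f(M^i_{S_0}),\,f(M^i_S),\,M(S)\rangle .
\end{equation}
The second coordinate gives the assertion for $m=i$, and smaller $m$ follow by
restriction. The third coordinate gives (1).

Now let $D=\{d_0<\dots<d_{r-1}\}$ be closed. Consider the nodes $M_S^{d_i}$ with
$i<r$ and $S\sse\{d_i,\dots,d_{r-1}\}$. By \eqref{eq.closed}, their meets have
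lengths in $D$. So by Observation \ref{obs.complete}, their $f$-images lie in a
strong subtree $\bU$ of $\bS$ with level set $\ell[D]$. Write $S^\circ$ for
$\{i:d_i\in S\}$. We claim that
\[
f_\bU\bigl((M|D)^i_{S^\circ}\bigr)=f(M_S^{d_i})
\]
for all these $i$ and $S$. For $i=0$, both sides are the root of $\bU$. If the
claim holds for $i$, then comparing triples gives
$g_\bU\bigl((M|D)^{i+1}_{S^\circ}\bigr)=g(M^{d_i+1}_S)$ for
$S\sse D\setminus(d_i+1)$. When $i+1<r$, the node $f(M_S^{d_{i+1}})$ of $\bU(i+1)$
extends this word, which proves the claim for $i+1$. When $i=r-1$, we obtain
$g_\bU(M|D)=M'\re(\ell(d_{r-1})+1)$. Hence the color in (2) is the value at $M|D$
of the color of $\bU$, and that color depends only on $r$.
\end{proof}

\subsection{Shapes}\label{subsec.shapes}

A \emph{hypergraph} is a set together with a family of nonempty finite subsets,
called edges. Singleton edges are allowed. Fix a hypergraph $H$ on $\om$, and let
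$\lambda(S)$ be $1$ if $S$ is an edge and $0$ otherwise. To bound the sizes of
closed sets we insert auxiliary positions, in the manner of the marker
constructions in \cite{Inf,Hu}.

For each nonempty finite $P\sse\om$, introduce a new position called the
\emph{test} $P$. Fix a linear order $\lhd$ of type $\om$ on the vertices and
tests which extends the usual order of the vertices, and in which the tests with
maximum $j$ come after the vertex $j-1$ and before the vertex $j$. For a finite
set $S$ of vertices, possibly empty, and a test $P$ preceding all members of $S$,
put
\[
y_S(P)=\begin{cases}\lambda(P\cup S)&\text{if }\max P\notin S,\\
0&\text{otherwise.}\end{cases}
\]
Thus $y_S$ is a binary sequence indexed by an initial segment of the tests. Let
$\mathbf 0$ be the zero sequence indexed by all tests.

\begin{defn}[Shape]
Let $A\sse\om$ be finite. A test is \emph{critical} for $A$ if it is the first
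place at which some two members of $\{y_S:S\sse A\}\cup\{\mathbf 0\}$ are both
defined and differ. The \emph{envelope} $\Env(A)$ consists of $A$ and its critical
tests. The \emph{shape} of a tuple $\bar a$ with range $A$ is the isomorphism type
of $(\Env(A),\lhd)$ together with the positions of the entries of $\bar a$ and
the values $y_S(P)$, for $S\sse A$ and critical $P$ preceding $S$.
\end{defn}

Since $|\Env(A)|\le|A|+(2^{|A|}+1)^2$, tuples of a given length have finitely many
shapes. The shape of a tuple determines the shapes of its subtuples, because the
first difference of two of the sequences is the first critical test at which they
differ. Note that shapes do not depend on the set $F$ in the next proposition.

\begin{prop}\label{prop.hyper}
Let $F\sse\om$ be finite, and let $N\sse\om$ lie entirely above $F$. There is a
countable hypergraph $X$ containing $H|F$ with the following property. For each
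$n$ and each finite coloring $\chi$ of the tuples from $X$ of length at most $n$,
there is an embedding $e:H|(F\cup N)\to X$, fixing $F$ pointwise, such that
$\chi(e\bar a)$ depends only on the shape of $\bar a$ and its type over $F$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the set of functions from the power set of $F$ to $2$. The
vertices of $X$ are the members of $F$ and the finite words of positive length.
The edges inside $F$ are those of $H$. For $Q\sse F$ and a chain of words
$s_1\subsetneq\dots\subsetneq s_r$ with $r\ge1$, the set $Q\cup\{s_1,\dots,s_r\}$
is an edge exactly when the letter $s_r(\{|s_1|-1,\dots,|s_r|-1\})$ has value $1$
at $Q$. There are no other edges.

Let $L$ consist of $N$ and all the tests. It has order type $\om$ under $\lhd$,
so it can serve as the set of positions of an infinite word $M$. For nonempty
finite $S\sse N$, let $M(S)$ be the letter $Q\mapsto\lambda(Q\cup S)$. For a test
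$P$ and a finite, possibly empty, set $S\sse N$ above $P$, let $M(\{P\}\cup S)$ be
the constant letter with value $y_S(P)$. On all other sets $M$ is the zero letter.

We check that $D=\Env(A)$ is closed for every finite $A\sse N$. For $S\sse D$, let
$z_S=y_S$ if $S\sse A$, and let $z_S=\mathbf 0$ if $S$ contains a test. For a
nonempty finite $G\sse L$ lying below $S$, the letter $M(G\cup S)$ is computed
from $z_S$ as follows.
\begin{itemize}
\item If $G=\{P\}$ for a test $P$, it is constant with value $z_S(P)$.
\item If $G\sse N$, it is $Q\mapsto z_S(Q\cup G)$.
\item If $G=\{P\}\cup G_0$, where $P$ is a test, $\emptyset\ne G_0\sse N$ and
$\max P<\min G_0$, it is constant with value $z_S(P\cup G_0)$.
\item Otherwise it is zero.
\end{itemize}
Each test consulted here precedes or equals the last member of $G$. In the second
case this uses that $N$ lies above $F$. Now let $m\in L\setminus D$, and let
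$S,S'\sse D$ lie above $m$ with $M_S^m=M_{S'}^m$. By the first case, $z_S$ and
$z_{S'}$ agree on all tests before $m$. If $m$ is a test, they also agree at $m$,
since $m$ is not critical. The four cases then give $M^{m+1}_S=M^{m+1}_{S'}$. So
$D$ is closed.

Let $h$ bound the sizes of the envelopes of sets with at most $n$ elements. A pair
$(s,D)$ with $D=\{d_0<\dots<d_{r-1}\}$ determines a map from the disjoint union
$F\sqcup r$ to $X$, which fixes $F$ and sends $i<r$ to $s\re(d_i+1)$. Color
$(s,D)$ by the pullback of $\chi$ along this map. Let $M'$ and $\ell$ be given by
Lemma \ref{lem.words}. Let $e$ fix $F$, and put $e(j)=M'\re(\ell(j)+1)$ for
$j\in N$, where $j$ is regarded as a position of $M$. By part (1) of that lemma,
$e$ is an embedding.

Let $A$ be the set of entries of $\bar a$ outside $F$. If $A$ is empty, the type
of $\bar a$ over $F$ determines $\bar a$. Otherwise, the shape of $\bar a$ and its
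type over $F$ determine both the word $M|\Env(A)$ and the positions of the entries
of $\bar a$ in $F\sqcup\Env(A)$. By part (2), they determine $\chi(e\bar a)$.
\end{proof}

\subsection{Big Ramsey structures for $\bK_1$ and $\bK_2$}\label{subsec.brs}

We code $\bK$ by a hypergraph $H$. Its vertices are those of $\bK$ and, when
$\bK=\bK_1$, one new vertex for each block. Its edges are the edges of $\bK$ and
the singletons of $V$. Identify the vertex set of $H$ with $\om$. For a tuple
$\bar a$ from $\bK_1$, let $\bar a^\flat$ be $\bar a$ followed by the blocks of
its entries in $W$. For $\bK_2$, let $\bar a^\flat=\bar a$. We use the same
notation for sets. Write $\sh(\bar a)$ for the shape of $\bar a^\flat$.

Conversely, every hypergraph $X$ is decoded into a structure $I(X)$ whose finite
substructures lie in the age of $\bK$. Let $V_X$ be the set of $x$ such that
$\{x\}$ is an edge, and let $W_X=X\setminus V_X$.
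\begin{itemize}
\item For $\bK_1$, the sides of $I(X)$ are $V_X$ and $X\times W_X$, and the blocks
are the sets $\{c\}\times W_X$. For each $c\in X$ and each edge $S\sse W_X$ of
$X$, the set $\{c\}\times S$ is an edge. So is $\{v\}\cup(\{c\}\times S)$, if in
addition $v\in V_X$ and $\{v\}\cup S$ is an edge of $X$.
\item For $\bK_2$, the sides are $V_X$ and $\{2,3,\dots\}\times W_X$. The vertex
$(k,w)$ satisfies $W_k$, and is adjacent to $v\in V_X$ exactly when $\{v,w\}$ is
an edge of $X$.
\end{itemize}
An embedding $e$ of hypergraphs induces an embedding $I(e)$ of the decoded
structures. There is an embedding $\iota:\bK\to I(H)$ which fixes $V$ and sends
$w\in W$ to $(c,w)$. Here $c$ is the block of $w$ in the case of $\bK_1$, and the
index of the predicate of $w$ in the case of $\bK_2$.

\begin{prop}\label{prop.canon}
Let $Y$ be a copy, $F\sse Y$ finite, and $\xi\in\Emb(\bK)$. For $i\le n$, let
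$\chi_i$ be a finite coloring of $\Emb(\bA_i,\bK)$. Then there are embeddings
$\xi':\bK\to\xi[\bK]$ and $\zeta:\bK\to Y$, with $\zeta$ fixing $F$ pointwise,
such that each $\chi_i(\zeta\bar a)$ depends only on $\sh(\xi'\bar a)$ and the
type of $\bar a$ over $F$. If $F=\emptyset$, one may take $\xi'=\xi$.
\end{prop}

\begin{proof}
Let $F_0=\xi[F]^\flat$. Choose $\xi':\bK\to\xi[\bK]$ agreeing with $\xi$ on $F$ so
that $N=\xi'[\bK]^\flat\setminus F_0$ lies above $F_0$. This only requires
avoiding finitely many vertices outside $\xi[F]$ and finitely many blocks disjoint
from $\xi[F]$, so it can be done one vertex at a time. If $F=\emptyset$, there is
nothing to avoid.

Let $X$ be given by Proposition \ref{prop.hyper} for $F_0$ and $N$. By the
extension property there is an embedding $\psi:I(X)\to Y$ with
$\psi\iota\xi(a)=a$ for all $a\in F$. An embedding of $\bA_i$ into $I(X)$ is
specified by a tuple of vertices of $X$, listed in the same order as in the
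definition of $\bar a^\flat$. Color each tuple from $X$ by recording, for each
$i\le n$, whether it specifies such an embedding and, if it does, the
$\chi_i$-color of its composition with $\psi$. Let $e$ be given by Proposition
\ref{prop.hyper} for this coloring, and put
$\zeta=\psi\circ I(e)\circ\iota\circ\xi'$. Then $\zeta$ fixes $F$, and
$\chi_i(\zeta\bar a)$ depends only on the shape of $(\xi'\bar a)^\flat$ and its
type over $F_0$ in $H$. The latter is determined by the type of $\bar a$ over $F$.
\end{proof}

The next proof is the transfer argument of \cite[Theorem 3.18]{HZ} and
\cite[Theorem 1.1]{Hu}, applied to shapes.

\begin{thm}\label{thm.exists}
Each of $\bK_1$ and $\bK_2$ admits a big Ramsey structure.
\end{thm}

\begin{proof}
List the finite substructures of $\bK$, up to isomorphism, as
$\bA_0,\bA_1,\dots$. For $\eta\in\Emb(\bK)$, define the finite set
\[
\Sh_n(\eta)=\{(i,\sh(\eta\bar a)):i\le n,\ \bar a\in\Emb(\bA_i,\bK)\}.
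\]
Call $\eta$ \emph{$n$-minimal} if $\Sh_n(\eta\theta)=\Sh_n(\eta)$ for all
$\theta\in\Emb(\bK)$. For every $\eta$, some $\eta\theta$ is $n$-minimal. If
$\eta$ is $n$-minimal, then so is every $\eta\theta$.

Let $\eta$ be $n$-minimal and $\theta\in\Emb(\bK)$. We claim that there is
$\theta'\in\Emb(\bK)$ with
\begin{equation}\label{eq.finiterec}
\sh(\eta\theta\theta'\bar a)=\sh(\eta\bar a)\qquad
\text{for all }i\le n\text{ and }\bar a\in\Emb(\bA_i,\bK).
\end{equation}
Apply Proposition \ref{prop.canon} with $F=\emptyset$ and $\xi=\eta$ to the
colorings $\bar a\mapsto\sh(\eta\theta\bar a)$. This gives $\zeta$ and a function
$\varphi$ on $\Sh_n(\eta)$ such that
$(i,\sh(\eta\theta\zeta\bar a))=\varphi(i,\sh(\eta\bar a))$. By minimality
$\varphi$ maps $\Sh_n(\eta)$ onto itself, so $\varphi^r$ is the identity for some
$r\ge1$. Then $\theta'=\zeta(\theta\zeta)^{r-1}$ satisfies \eqref{eq.finiterec}.

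Let $\eta_0$ be $0$-minimal. Given an $n$-minimal $\eta_n$, choose $\theta$ so
that $\eta_n\theta$ is $(n+1)$-minimal, choose $\theta'$ as in
\eqref{eq.finiterec}, and let $\eta_{n+1}=\eta_n\theta\theta'$. Then
$\sh(\eta_n\bar a)=\sh(\eta_i\bar a)$ whenever $n\ge i$ and
$\bar a\in\Emb(\bA_i,\bK)$. Let $\bK^*$ have, for each $i$ and each shape, a
relation holding of those $\bar a\in\Emb(\bA_i,\bK)$ for which $\sh(\eta_i\bar a)$
is that shape. Shapes determine the shapes of subtuples, so by taking $n$ large we
see that the $\bK^*$-types of embeddings of $\bA_i$ correspond bijectively to the
values of $\sh(\eta_i\bar a)$. By minimality, each of them occurs in every copy,
so their number is at most $T(\bA_i,\bK)$. Proposition \ref{prop.canon} with
$F=\emptyset$ and $\xi=\eta_i$ gives the reverse inequality.
\end{proof}

The following lemma says that fixing finitely many vertices creates no new
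unavoidable distinctions among fresh cells, apart from their patterns.

\begin{lem}\label{lem.pigeon}
Let $\bK^*$ be any big Ramsey structure for $\bK$. Let $Y$ be a copy, $F\sse Y$
finite, and $\chi$ a finite coloring of the $k$-cells. Then there is a copy $Y'$
with $F\sse Y'\sse Y$ such that the color of a $k$-cell of $Y'$ which is fresh for
$F$ depends only on its $\bK^*$-type and its pattern on $F\cap V$.
\end{lem}

\begin{proof}
Let $d=T(\bC_k,\bK)$. Shape is a finite coloring of the $k$-cells, so there is
$\xi\in\Emb(\bK)$ such that the $k$-cells of $\xi[\bK]$ have at most $d$ shapes.
Apply Proposition \ref{prop.canon} to this $\xi$ and to the coloring of $k$-cells
by the pair consisting of the $\chi$-color and the $\bK^*$-type. Let
$Y'=\zeta[\bK]$.

Fix $\pi:F\cap V\to2$, and consider the $k$-cells of $Y'$ which are fresh for $F$
and have pattern $\pi$. Their preimages under $\zeta$ all have the same type over
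$F$, by Observation \ref{obs.cells}(2). So the pair takes at most $d$ values on
these cells. By Observation \ref{obs.cells}(3), they include all $k$-cells of some
copy, so the $\bK^*$-type alone takes $d$ values on them. Hence it determines the
$\chi$-color.
\end{proof}

\section{Failure of recurrence}\label{sec.failure}

We suppose, toward a contradiction, that $\bK^*$ is a recurrent big Ramsey
structure for $\bK$. Nothing is assumed about how $\bK^*$ was constructed, so the
first step is to recover splitting levels from it. We then show that below each
vertex there are boundedly many large branches of each rank, and use this bound to
rearrange the levels.

\subsection{The order of the splitting levels}

Order $V$ in type $\om$. A \emph{mark} is either a vertex of $V$ or an ordered pair
of cells of the same rank. The rank of such a pair is the rank of its cells, and
vertices have rank $0$. For $v\in V$, put $\delta(v)=v$. For a pair, let
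$\delta(p,q)$ be the least vertex of $V$ adjacent to exactly one of $p$ and $q$,
or $\infty$ if there is none.

\begin{lem}\label{lem.marks}
There is a total preorder $\preceq$ on the marks such that
\begin{enumerate}
\item for each $\theta\in\Emb(\bK^*)$, $\mu\preceq\nu$ if and only if
$\theta\mu\preceq\theta\nu$;
\item for each $r$ there is $\eta\in\Emb(\bK)$ such that, for all marks $\mu,\nu$
of rank at most $r$, $\mu\preceq\nu$ if and only if
$\delta(\eta\mu)\le\delta(\eta\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Pairs of marks of rank at most $n$ span only finitely many substructures, up to
isomorphism. Color each embedding of such a substructure by the set of
inequalities $\delta(\mu)\le\delta(\nu)$ which hold between the images of its
marks. By Lemma \ref{lem.factor} there is $\eta_n\in\Emb(\bK^*)$ such that, for
marks of rank at most $n$, the relation
$\delta(\eta_n\mu)\le\delta(\eta_n\nu)$ depends only on the $\bK^*$-type of the
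tuple $(\mu,\nu)$. Call this relation $\preceq_n$.

For fixed $r$, pairs of marks of rank at most $r$ have finitely many
$\bK^*$-types. So the relations $\preceq_n$, $n\ge r$, have only finitely many
restrictions to these marks. By a diagonal argument there is a subsequence along
which every such restriction is eventually constant. Its limit is the required
preorder.
\end{proof}

Write $\mu\prec\nu$ if $\nu\preceq\mu$ fails. For $v\in V$ and cells $p,q$ of the
same rank, write $p\sim_vq$ if $v\prec(p,q)$. With $\eta$ as in Lemma
\ref{lem.marks}(2), this says that $\eta p$ and $\eta q$ have the same pattern on
the finitely many vertices of $V$ up to and including $\eta v$. This gives the
following.

\begin{observation}\label{obs.branches}\leavevmode
\begin{enumerate}
\item The relation $\prec$ orders $V$ in type $\om$.
\item On the $k$-cells, $\sim_v$ is an equivalence relation with finitely many
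classes.
\item If $p\sim_vq$ and $u\preceq v$ is in $V$, then $p\sim_uq$, and $p$ and $q$
are both adjacent or both nonadjacent to $u$.
\item If $p\not\sim_vq$, $p'\sim_vp$ and $q'\sim_vq$, then
$(p,q)\preceq(p',q')\preceq(p,q)$.
\end{enumerate}
\end{observation}

We call the classes in (2) the \emph{branches of rank $k$ at $v$}.

\subsection{Large branches}

For each $k\ge2$, fix one $\bK^*$-type of $k$-cells, and call the cells of that
type \emph{special}. Members of $\Emb(\bK^*)$ send special cells to special cells,
and send distinct blocks into distinct blocks.

\begin{defn}
A branch is \emph{large} if it contains special cells from infinitely many blocks.
Let $b_k(v)$ be the number of large branches of rank $k$ at $v$.
\end{defn}

\begin{observation}\label{obs.many}
For each copy $Y$, each $k\ge 2$, and each pattern on a finite subset of $V\cap Y$,
there are special $k$-cells of $Y$ with that pattern in infinitely many blocks.
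\end{observation}

Indeed, add to the finite set one vertex from each of finitely many given blocks
of $Y$, and apply Observation \ref{obs.cells}(3). The resulting copy contains a
special $k$-cell, as every copy does.

For the two constructions below, list the vertices of $\bK$ as
$x_0,y_0,x_1,y_1,\dots$, with $x_j\in V$ and $y_j\in W$.

\begin{lem}\label{lem.fusion}
For every sequence of ranks $k_0,k_1,\dots$ there is a copy $Y$, with
$V\cap Y=\{u_0\prec u_1\prec\cdots\}$, such that the following holds for each $j$.
Outside finitely many blocks, any two special $k_j$-cells of $Y$ with the same
pattern on $\{u_0,\dots,u_j\}$ lie in the same branch at $u_j$.
\end{lem}

\begin{proof}
We build an embedding of $\bK$ together with copies
$\bK=Y_0\supseteq Y_1\supseteq\cdots$, where $Y_j$ contains the images of
$x_i,y_i$ for $i<j$. At stage $j$, choose an image $u_j\in Y_j$ for $x_j$, with
$u_{j-1}\prec u_j$ if $j>0$. This is possible because there are infinitely many
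candidates. Then choose an image in $Y_j$ for $y_j$, and let $F_j$ be the range
so far. Obtain $Y_{j+1}$ by applying Lemma \ref{lem.pigeon} to $Y_j$, $F_j$, and
the coloring of $k_j$-cells by their branches at $u_j$. The copy
$Y=\bigcup_jF_j$ is contained in every $Y_{j+1}$. The exceptional blocks for $j$
are those which meet $F_j$.
\end{proof}

\begin{lem}\label{lem.bounded}
For each $v\in V$, the number $b(v)=\sup_kb_k(v)$ is finite.
\end{lem}

\begin{proof}
Otherwise, choose ranks $k_j$ with $b_{k_j}(v)>2^{j+1}$, and let $Y$ be given by
Lemma \ref{lem.fusion}. By recurrence, some $\theta\in\Emb(\bK^*)$ maps into $Y$.
Say $\theta v=u_j$. From each large branch of rank $k_j$ at $v$, choose a special
cell whose $\theta$-image avoids the exceptional blocks for $j$. By Lemma
\ref{lem.marks}(1), these images lie in distinct branches at $u_j$. So they have
distinct patterns on $\{u_0,\dots,u_j\}$. Hence $b_{k_j}(v)\le2^{j+1}$, a
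contradiction.
\end{proof}

\subsection{Rearranging the levels}

Given vertices $a_0\prec w_0\prec a_1\prec w_1\prec\cdots$ of $V$, define
consecutive intervals of marks by
\[
J_{2i}=\{\mu:w_{i-1}\prec\mu\preceq a_i\},\qquad
J_{2i+1}=\{\mu:a_i\prec\mu\preceq w_i\},
\]
omitting the lower bound for $J_0$. The next proposition produces a copy in which
some ranks split only in the even intervals and others only in the odd ones.

\begin{prop}\label{prop.alternate}
Let $R$ be an infinite set of ranks. There are $k_0<k_1<\cdots$ in $R$, vertices
$a_0\prec w_0\prec a_1\prec w_1\prec\cdots$ of $V$, and a copy $Y$ with
$V\cap Y=\{w_i:i<\om\}$, such that the following holds for each $j$. Outside
finitely many blocks, if $p$ and $q$ are special $k_j$-cells of $Y$ whose patterns
on $\{w_0,\dots,w_j\}$ first differ at $w_i$, then
\[
(p,q)\in J_{2i}\ \text{ if $j$ is even},\qquad
(p,q)\in J_{2i+1}\ \text{ if $j$ is odd}.
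\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem.fusion} to the sequence $2,2,2,3,4,\dots$, whose $k$-th term
is $k$ for $k\ge2$. Call the resulting copy $Y^+$, and write
$V\cap Y^+=\{u_0\prec u_1\prec\cdots\}$. Identify patterns on $\{u_0,\dots,u_k\}$
with members of $2^{k+1}$. For $k\ge2$ and $\pi\in2^{k+1}$, the special $k$-cells
of $Y^+$ with pattern $\pi$ lie, outside finitely many blocks, in one branch
$\beta_k(\pi)$ at $u_k$. By Observation \ref{obs.many}, this branch is uniquely
determined and large.

For $m\le k$, write $\pi\equiv_m\pi'$ if $\beta_k(\pi)$ and $\beta_k(\pi')$ are
contained in the same branch at $u_m$. Then $\pi\equiv_m\pi'$ implies
$\pi(m)=\pi'(m)$. By Lemma \ref{lem.bounded}, the relation $\equiv_m$ has at most
$b(u_m)$ classes on $2^{k+1}$, however large $k$ is.

Fix a nonprincipal ultrafilter $\mathcal U$ on $R$. A \emph{family} is a sequence
$X=(X(k))_{k\in R}$ with $X(k)\sse2^{k+1}$. It is \emph{positive} if
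\[
\|X\|=\lim_{k\to\mathcal U}\frac{|X(k)|}{2^{k+1}}>0.
\]
It is \emph{$m$-thin} if $X(k)$ is empty for $k<m$ and lies in a single
$\equiv_m$-class for $k\ge m$. For $n<\om$ and $e<2$, let $X[n,e]$ be the
subfamily consisting of those $\pi$ for which $\pi(n)$ is defined and equals $e$.
Say that $n$ \emph{splits} $X$ if $X[n,0]$ and $X[n,1]$ are both positive. We use
two facts about a positive family $X$.
\begin{enumerate}
\item[(a)] For each $m$, $X$ has a positive $m$-thin subfamily.
\item[(b)] All but finitely many $n$ split $X$.
\end{enumerate}
For (a), keep for each $k\ge m$ a largest intersection of $X(k)$ with an
$\equiv_m$-class. This divides $\|X\|$ by at most $b(u_m)$. For (b), suppose that
$r$ different coordinates fail to split $X$. After removing $r$ subfamilies of
size $0$, all remaining patterns have prescribed values at these coordinates.
Hence $\|X\|\le2^{-r}$, which bounds $r$.

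We build an embedding of $\bK$ into $Y^+$, whose range will be $Y$. At the same
time we choose numbers
\[
m_0<n_0<k_0<m_1<n_1<k_1<\cdots
\]
and positive families $X^\varepsilon_s$ for $\varepsilon<2$ and $s\in2^{<\om}$. We
put $a_j=u_{m_j}$ and $w_j=u_{n_j}$, and $w_j$ will be the image of $x_j$. Let
$X^0_\emptyset$ and $X^1_\emptyset$ consist of all patterns. At the start of stage
$j$, the images of $x_i,y_i$ for $i<j$ and the families $X^\varepsilon_s$ for
$s\in2^j$ have been chosen. Stage $j$ has four steps.
\vskip.1in

\noindent{\bf Step 1.} By (b), choose $m_j$, larger than all numbers chosen so
far, which splits each $X^0_s$, $s\in2^j$. By (a), choose for each $s\in2^j$ and
$e<2$ a positive $m_j$-thin family $Z^0_{s^\frown e}\sse X^0_s[m_j,e]$. Also
choose one positive $m_j$-thin subfamily of $X^1_s$, and let both
$Z^1_{s^\frown0}$ and $Z^1_{s^\frown1}$ be this family.
\vskip.1in

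\noindent{\bf Step 2.} Infinitely many vertices of $Y^+$ can serve as the image of
$x_j$. By (b), choose $n_j>m_j$ so that $w_j=u_{n_j}$ is one of them and $n_j$
splits every family chosen in Step 1. By (a), choose positive $n_j$-thin families
\[
X^\varepsilon_{s^\frown e}\sse Z^\varepsilon_{s^\frown e}[n_j,e]
\qquad(\varepsilon<2,\ s\in2^j,\ e<2).
\]

\noindent{\bf Step 3.} Let $\varepsilon$ be the parity of $j$. Choose $k_j\in R$
above $n_j$ such that $X^\varepsilon_s(k_j)\ne\emptyset$ for all $s\in2^{j+1}$,
and choose $\rho_j(s)\in X^\varepsilon_s(k_j)$. The families decrease along
extensions of $s$, so
\begin{equation}\label{eq.section}
\rho_j(s)(n_i)=s(i)\qquad\text{for all }i\le j.
\end{equation}

\noindent{\bf Step 4.} Let $F$ be the range so far, including $w_j$, and let
$F^+=F\cup\{u_0,\dots,u_{k_j}\}$. We describe an extension of $F^+$ by one vertex
$y$. The structure on $F\cup\{y\}$ is the one which makes $y$ an image of $y_j$.
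Let $i\le j$, and let $p$ be a $k_i$-cell of $F\cup\{y\}$ which contains $y$ and
whose block contains no vertex chosen before stage $i$. Let $s$ be the pattern of
$p$ on $\{w_0,\dots,w_i\}$. Make $p$ adjacent to those $u_n\in F^+\setminus F$
with $n\le k_i$ and $\rho_i(s)(n)=1$. Add no other edges.

Different $i$ concern cells of different ranks, so these instructions do not
conflict. By Observation \ref{obs.cells}(1), the extension belongs to the age of
$\bK$. Realize it in $Y^+$ over $F^+$, and let the new vertex be the image of
$y_j$. The members of $F$ among $u_0,\dots,u_{k_i}$ are exactly $w_0,\dots,w_i$.
So by \eqref{eq.section}, each cell $p$ as above has pattern $\rho_i(s)$ on
$\{u_0,\dots,u_{k_i}\}$.
\vskip.1in

This completes the construction. Fix $j$. Discard the finitely many blocks which
contain a vertex chosen before stage $j$, and the finitely many exceptional blocks
of $Y^+$ for rank $k_j$. Let $p$ be a special $k_j$-cell of $Y$ in any other
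block, with pattern $s$ on $\{w_0,\dots,w_j\}$. The last vertex of $p$ was chosen
at a stage $j'\ge j$, so Step 4 of that stage gave $p$ the pattern $\rho_j(s)$.
Therefore $p\in\beta_{k_j}(\rho_j(s))$.

Let $q$ be another such cell, with pattern $s'$, and suppose that $s$ and $s'$
first differ at $i$. Let $t=s\re i$.

If $j$ is even, then $\rho_j(s)$ and $\rho_j(s')$ both belong to $X^0_t(k_j)$.
When $i>0$ the family $X^0_t$ is $n_{i-1}$-thin, so $p\sim_{w_{i-1}}q$. The two
patterns differ at $m_i$, so $p\not\sim_{a_i}q$. Thus $(p,q)\in J_{2i}$.

If $j$ is odd, then both patterns belong to the $m_i$-thin family
$Z^1_{t^\frown0}=Z^1_{t^\frown1}$, so $p\sim_{a_i}q$. They differ at $n_i$, so
$p\not\sim_{w_i}q$. Thus $(p,q)\in J_{2i+1}$.
\end{proof}

\begin{thm}\label{thm.main}
Neither $\bK_1$ nor $\bK_2$ admits a recurrent big Ramsey structure.
\end{thm}

\begin{proof}
Suppose $\bK^*$ is one, and keep the notation of this section. Fix $v\in V$. By
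Observations \ref{obs.branches} and \ref{obs.many}, for each $k\ge2$ there are two
large branches of rank $k$ at $v$, one consisting of cells adjacent to $v$ and the
other of cells not adjacent to $v$. Choose cells $p_k$ and $q_k$ from these two
branches. By Ramsey's theorem there is an infinite set $R$ of ranks such that the
sequence of marks $(p_k,q_k)$, $k\in R$, is either nondecreasing or nonincreasing
under $\preceq$. By Observation \ref{obs.branches}(4), this remains true if $p_k$
and $q_k$ are replaced by other members of their branches.

Apply Proposition \ref{prop.alternate} to $R$. By recurrence, some
$\theta\in\Emb(\bK^*)$ maps into the resulting copy $Y$. Say $\theta v=w_m$. Since
the branches are large, we may assume for each $j\ge m$ that $p_{k_j}$ and
$q_{k_j}$ are special, and that their $\theta$-images avoid the exceptional blocks
for $j$. The patterns of these images differ at $w_m$. Hence
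\[
(\theta p_{k_j},\theta q_{k_j})\in J_{r_j}\qquad
\text{for some }r_j\le2m+1\text{ with }r_j\equiv j\pmod2.
\]
By Lemma \ref{lem.marks}(1), these marks form a monotone sequence, so
$(r_j)_{j\ge m}$ is monotone. Being bounded, it is eventually constant. But its
parity alternates, a contradiction.
\end{proof}

An expansion of $\bK$ is \emph{precompact} if the embeddings of each finite
structure have finitely many types in it. A structure satisfies the \emph{infinite
Ramsey theorem} if each of its finite substructures has big Ramsey degree one. By
\cite[Proposition 2.7]{DZ}, a recurrent precompact expansion of a \Fraisse\
structure which satisfies the infinite Ramsey theorem is a recurrent big Ramsey
structure. Theorems \ref{thm.exists} and \ref{thm.main} therefore give the
following.

\begin{cor}\label{cor.main}
There is an $\om$-categorical \Fraisse\ structure which admits a big Ramsey
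structure but no recurrent big Ramsey structure. No recurrent precompact expansion
of it satisfies the infinite Ramsey theorem. There is also a \Fraisse\ structure
with these two properties which has free amalgamation, one binary relation, and
countably many unary relations.
\end{cor}

\end{document}
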